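\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sbn}{\mathsf{sbn}}
\newcommand{\Tr}{\mathsf{Trace}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Min-Max Theorem for Strict Brambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lardas, Protopapas, Thilikos, and Zoros proved that four conditions on a graph
are equivalent: being a minor of the lexicographic product of a tree and $K_k$,
having a lenient tree decomposition of width at most $k$, having no strict
bramble of order greater than $k$, and being a spanning subgraph of a
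$k$-domino-tree. We give a short proof of the whole theorem. When the width
exceeds $k$, we take a maximal collection of connected sets such that every
lenient tree decomposition has a bag of more than $k$ vertices meeting all of
them. Decompositions with two bags show that this collection is a strict bramble,
and one exchange of vertices between a bag and a minimum cover shows that its
order exceeds $k$. When the width is at most $k$, a $k$-domino-tree is read off a
decomposition with as few nodes as possible. Menger's theorem is not used.
\end{abstract}

\section{Introduction}

The connected subgraphs of a forest have the Helly property, and those of a cycle
do not. The \emph{strict bramble number} measures how far a graph is from having
this property. It was defined by Kozawa, Otachi, and Yamazaki~\cite{KOY}, who
called it the PI number, and owes its present name to Aidun, Dean, Morrison, Yu,
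and Yuan~\cite{ADMYY}. Lardas, Protopapas, Thilikos, and Zoros~\cite{LPTZ}
characterized it in three ways, and Kaul~\cite{Kaul} recently used their result
to show that it is supermultiplicative under Cartesian products. This paper gives
a simpler proof of all three characterizations (Theorem~\ref{thm:main}). We first
recall the notions involved.

\paragraph{Strict brambles.}
A vertex set of a graph $G$ is \emph{connected} if it is non-empty and induces a
connected subgraph. A \emph{cover} of a collection $\cB$ of connected sets is a
vertex set that meets each of them, and the \emph{order} of $\cB$ is the least
size of a cover. If the members of $\cB$ pairwise intersect, then $\cB$ is a
\emph{strict bramble}. We write $\sbn(G)$ for the largest order of a strict
bramble of $G$.

\paragraph{Lexicographic tree product.}
Call two nodes of a tree $T$ \emph{close} if they are equal or adjacent. The
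lexicographic product $T\cdot K_k$ has vertex set $V(T)\times\{1,\dots,k\}$, and
two distinct vertices of it are adjacent exactly when their first coordinates are
close. Harvey and Wood~\cite{HW} considered the least $k$ such that $G$ is a
minor of some $T\cdot K_k$. The first characterization says that this number is
$\sbn(G)$.

\paragraph{Lenient tree decompositions.}
Let $T$ be a tree whose nodes $t$ carry \emph{bags} $\chi(t)\subseteq V(G)$. The
\emph{trace} of a vertex $v$ is $\Tr(v)=\{t\in V(T)\mid v\in\chi(t)\}$. We call
$(T,\chi)$ a \emph{lenient tree decomposition} of $G$ if
\begin{enumerate}[label=(C\arabic*),nosep]
\item every vertex lies in some bag;
\item the two ends of any edge lie in $\chi(t)\cup\chi(t')$ for some close nodes
$t,t'$;
\item the trace of every vertex is connected in $T$.
\end{enumerate}
Its \emph{width} is the size of a largest bag. The second characterization says
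that the least possible width is $\sbn(G)$.

\paragraph{$k$-domino-trees.}
These are chordal graphs whose maximal cliques and minimal separators obey a list
of conditions, recalled in Section~\ref{sec:domino}. The third characterization
says that $\sbn(G)$ is the least $k$ such that $G$ is a spanning subgraph of a
$k$-domino-tree.

\paragraph{Earlier proofs.}
The only proof of the theorem that we know of is the one in~\cite{LPTZ}, which
rests on eleven lemmas and applies Menger's theorem twice. Its central step
adapts the proof by Bellenbaum and Diestel~\cite{BD} of the duality between
brambles and treewidth, due to Seymour and Thomas~\cite{ST}. That step is a
backward induction over brambles, in which a decomposition is restricted to each
component left by a minimum cover, disjoint paths bound the sizes of the new
bags, and the pieces are glued together.

Other proofs are known for treewidth. Those of Amini, Mazoit, Nisse, and
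Thomass\'e~\cite{AMNT} and of Lyaudet, Mazoit, and Thomass\'e~\cite{LMT} replace
disjoint paths by submodularity, within a general theory of partitions; see also
Diestel and Oum~\cite{DO}. Mazoit~\cite{Mazoit} specialized~\cite{LMT} to graphs.
He takes a minimal family of ``flaps'' of partial decompositions and shows that
its members touch by merging two decompositions along a Menger separator.

\paragraph{Our proof.}
We keep the restriction and the gluing of~\cite{BD,LPTZ}, and simplify in three
places.
\begin{itemize}
\item We make one extremal choice among \emph{all} collections of connected sets.
As in~\cite{LMT,Mazoit}, being a bramble is then a conclusion instead of a
hypothesis, but here it follows at once from a decomposition with two bags. The
base case and the case distinctions of the induction disappear.
\item We bound the size of a restricted bag by exhibiting a second cover and
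comparing it with the minimum one (Lemma~\ref{lem:exchange}). This is an
uncrossing argument in the spirit of~\cite{AMNT,LMT}. It needs neither disjoint
paths nor a general framework.
\item We translate directly between $k$-domino-trees and decompositions
(Section~\ref{sec:domino}). In one direction, the cliques and separators are read
off the tree. In the other, each node of a clique tree is split in two. This
replaces the connectivity argument of~\cite{LPTZ} and its separate analysis of
brambles in $k$-domino-trees.
\end{itemize}
No result of~\cite{LPTZ} is assumed. Besides the Helly property of subtrees, we
use only the classical description of chordal graphs by clique trees.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple. We identify cliques and components with their
vertex sets. A node of a tree is \emph{internal} if it has at least two
neighbors. The \emph{Helly property} states that pairwise intersecting subtrees
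of a tree have a common node.

\paragraph{Separators.}
An \emph{$(x,y)$-separator} of $G$ is a set $S\subseteq V(G)\setminus\{x,y\}$
that meets every $x$-$y$ path. A \emph{minimal separator} is an inclusion-minimal
$(x,y)$-separator for some $x,y$. The \emph{connectivity-degree} of $S$ is the
number of components of $G-S$.

\paragraph{Minors.}
A graph $G$ is a minor of $H$ exactly when it has a \emph{model} in $H$, that is,
pairwise disjoint connected sets $\mu(v)\subseteq V(H)$, for $v\in V(G)$, such
that $H$ has an edge between $\mu(u)$ and $\mu(v)$ whenever $uv\in E(G)$.

\paragraph{Tree decompositions and chordal graphs.}
Requiring $t=t'$ in (C2) gives the usual notion of a \emph{tree decomposition}.
In a tree decomposition, every clique lies in a bag, by the Helly property. Also,
for adjacent nodes $t,t'$, the set $\chi(t)\cap\chi(t')$ separates each vertex of
$\chi(t)\setminus\chi(t')$ from each vertex of $\chi(t')\setminus\chi(t)$. A
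graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{proposition}[Buneman~\cite{Buneman}, Gavril~\cite{Gavril}]\label{prop:chordal}
A non-empty graph is chordal if and only if it has a tree decomposition whose
bags are cliques. In that case it has a \emph{clique tree}: a tree decomposition
whose bags are its maximal cliques, each occurring once.
\end{proposition}

\section{Lenient tree decompositions}

From now on, \emph{decomposition} means lenient tree decomposition. Note that
(C2) says that the traces of any two adjacent vertices contain a pair of close
nodes, one from each. For $U\subseteq V(T)$ we put
$\chi(U)=\bigcup_{t\in U}\chi(t)$.

\begin{lemma}\label{lem:trace}
Let $(T,\chi)$ be a decomposition of $G$ and let $B\subseteq V(G)$ be connected.
Then the nodes whose bags meet $B$ form a subtree of $T$.
\end{lemma}

\begin{proof}
These nodes form the union of the traces of the vertices of $B$. Each trace is
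connected, and by (C2) so is the union of the traces of two adjacent vertices.
\end{proof}

\paragraph{Restricting a decomposition.}
In the next lemma the map $\chi'$ is the restriction used in~\cite{BD,LPTZ}. The
members of $\cB$ need not intersect.

\begin{lemma}\label{lem:exchange}
Let $\cB$ be a collection of connected sets of $G$, let $S$ be a cover of $\cB$
of minimum size, and let $C$ be a component of $G-S$. Let $(T,\chi)$ be a
decomposition of $G$ with a bag $\chi(r)$ that covers $\cB$ and is disjoint from
$C$. Then $G[C\cup S]$ has a decomposition $(T,\chi')$ such that $\chi'(r)=S$
and, for every node $t$,
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\chi'(t)\setminus S=\chi(t)\cap C$;
\item if $\chi'(t)$ covers $\cB$, then so does $\chi(t)$;
\item $|\chi'(t)|\le|\chi(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ at $r$, let $V_t$ be the union of the bags of $t$ and its descendants,
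and put
\[
\chi'(t)=(\chi(t)\cap C)\cup(S\cap V_t).
\]
A vertex of $C$ keeps its trace, and the trace of a vertex of $S$ gains all
ancestors of its nodes. Hence $(T,\chi')$ is a decomposition of $G[C\cup S]$. It
satisfies $\chi'(r)=S$ and (a). By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:pass}
\text{a connected set that meets both $\chi(r)$ and $V_t$ also meets $\chi(t)$.}
\end{equation}
Since $\chi(r)$ covers $\cB$ and $\chi'(t)\subseteq V_t$, this gives (b).

For (c), we claim that
\[
S'=(\chi(t)\setminus C)\cup(S\setminus V_t)
\]
covers $\cB$. Given $B\in\cB$, let $P$ be a shortest path in $G[B]$ from
$\chi(r)$ to $S$. It starts outside $C$ and only its last vertex is in $S$, so it
avoids $C$. Either this last vertex is in $S\setminus V_t$, or it is in $V_t$ and
$P$ meets $\chi(t)\setminus C$ by~\eqref{eq:pass}. This proves the claim. Now
$|S'|\ge|S|$, while the definitions give $|\chi'(t)|+|S'|\le|\chi(t)|+|S|$. So
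(c) holds.
\end{proof}

\paragraph{Reduced decompositions.}
Among the decompositions of $G$ of width at most $k$, call one \emph{$k$-reduced}
if it has the fewest nodes and, subject to this, the largest sum of bag sizes.
The operations in the next proof are essentially those used in~\cite{LPTZ} to
obtain ``extreme'' decompositions.

\begin{lemma}\label{lem:reduced}
If $|V(G)|>k$ and $(T,\chi)$ is a $k$-reduced decomposition of $G$, then every
node $t$ satisfies the following.
\begin{enumerate}[label=\textup{(R\arabic*)},nosep]
\item $\chi(t)\not\subseteq\chi(U)$ for every component $U$ of $T-t$.
\item $|\chi(t)|=k$.
\item If $t$ has degree two, then $\chi(t)\not\subseteq\chi(V(T)\setminus\{t\})$.
\item If $U$ is a union of components of $T-t$ and $|U|=2$, then
$|\chi(U)\setminus\chi(t)|>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C3), if $U$ is a component of $T-t$ and $t'$ is the neighbor of $t$ in $U$,
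then $\chi(t)\cap\chi(U)\subseteq\chi(t')$. So if (R1) fails, then
$\chi(t)\subseteq\chi(t')$, and we contract $tt'$ to a node with bag $\chi(t')$.
If (R3) fails, then $\chi(t)\subseteq\chi(t')\cup\chi(t'')$ for the neighbors
$t',t''$ of $t$, and we delete $t$ and join $t'$ to $t''$. If (R4) fails, we
replace $U$ by a single leaf at $t$ with bag $\chi(U)\setminus\chi(t)$; by (C3),
the vertices of this bag occur in no other. In each case the traces remain
non-empty and connected, and the union of any two close bags remains inside such
a union. We obtain a decomposition of width at most $k$ with fewer nodes, a
contradiction.

As $|V(G)|>k$, the node $t$ has a neighbor $t'$. By (R1) there is a vertex in
$\chi(t')\setminus\chi(t)$. If $|\chi(t)|<k$, we could add it to $\chi(t)$. This
proves (R2).
\end{proof}

\section{\texorpdfstring{$k$}{k}-domino-trees}\label{sec:domino}

We recall the definition from~\cite{LPTZ}. For a minimal separator $S$ of a
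graph, let $\cK(S)$ be the set of maximal cliques that contain $S$ and no other
minimal separator. For $K\in\cK(S)$, put $\val(K)=|K\setminus S|$. The separator
$S$ is \emph{external} if $\cK(S)\neq\emptyset$, and \emph{internal} otherwise. A
\emph{$k$-domino-tree} is either a complete graph on at most $k$ vertices or a
graph such that:
\begin{enumerate}[label=(\roman*),nosep]
\item it is chordal;
\item its minimal separators all have $k$ vertices;
\item its maximal cliques have between $k+1$ and $2k$ vertices;
\item no maximal clique contains more than two minimal separators;
\item a maximal clique containing two minimal separators is their union;
\item no internal minimal separator of connectivity-degree two lies in the union
of two other minimal separators;
\item if $S$ is an external minimal separator of connectivity-degree two, then
the maximal cliques containing $S$ have more than $2k$ vertices in their union;
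\item if $S$ is an external minimal separator, then $\val(K)+\val(K')>k$ for all
distinct $K,K'\in\cK(S)$.
\end{enumerate}
Its spanning subgraphs are called \emph{partial $k$-domino-trees}.

\begin{lemma}\label{lem:fromdomino}
Every $k$-domino-tree $D$ has a decomposition of width at most $k$.
\end{lemma}

\begin{proof}
If $|V(D)|\le k$, one bag suffices. Otherwise let $(T,\beta)$ be a clique tree of
$D$. For an edge $tt'$ of $T$, the set $\beta(t)\cap\beta(t')$ separates a vertex
of $\beta(t)\setminus\beta(t')$ from a vertex of $\beta(t')\setminus\beta(t)$.
Both vertices are adjacent to all of this set, so it is a minimal separator.

By (ii)--(v), we can write each bag as $\beta(t)=X_t\cup Y_t$, with
$|X_t|,|Y_t|\le k$, so that every minimal separator inside $\beta(t)$ equals
$X_t$ or $Y_t$. Indeed, if there are two, take these; if there is one, take it
and its complement in $\beta(t)$; if there is none, split $\beta(t)$ evenly.
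Replace each node $t$ by two adjacent copies with bags $X_t$ and $Y_t$, and let
each edge $tt'$ of $T$ join a copy of $t$ and a copy of $t'$ that both have the
bag $\beta(t)\cap\beta(t')$. The new tree satisfies (C1) and (C2) because
$\beta(t)=X_t\cup Y_t$. It satisfies (C3) because an edge of $T$ inside the trace
of a vertex still joins two nodes of that trace.
\end{proof}

\begin{lemma}\label{lem:todomino}
A graph $G$ with a decomposition of width at most $k$ is a partial
$k$-domino-tree.
\end{lemma}

\begin{proof}
We may assume that $|V(G)|>k$. Take a $k$-reduced decomposition $(T,\chi)$, and
put $Q_e=\chi(t)\cup\chi(t')$ for each edge $e=tt'$ of $T$. As in~\cite{LPTZ},
let $D$ be the graph on $V(G)$ obtained by making every $Q_e$ a clique. Then $G$
is a spanning subgraph of $D$, and $(T,\chi)$ is a decomposition of $D$. We show
that $D$ is a $k$-domino-tree. By (R1), distinct nodes have distinct bags, and
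\begin{equation}\label{eq:ends}
\chi(t)\subseteq Q_e\quad\text{if and only if}\quad\text{$t$ is an end of $e$.}
\end{equation}

\emph{The maximal cliques of $D$ are the sets $Q_e$.} Subdividing each edge $e$
by a node with bag $Q_e$ gives a tree decomposition of $D$ whose bags are
cliques. Thus $D$ is chordal and each clique lies in some $Q_e$.
By~\eqref{eq:ends}, no $Q_e$ contains another.

\emph{The minimal separators of $D$ are the bags of the internal nodes.} Let
$x,y$ be distinct non-adjacent vertices, and let $t_1,\dots,t_m$ be, in order,
the inner nodes of the shortest path of $T$ from $\Tr(x)$ to $\Tr(y)$. Here
$m\ge1$. By Lemma~\ref{lem:trace}, each $\chi(t_i)$ is an $(x,y)$-separator.
Conversely, every $(x,y)$-separator $S$ contains some $\chi(t_i)$. Otherwise we
could pick $v_i\in\chi(t_i)\setminus S$ for all $i$, and consecutive terms of
$x,v_1,\dots,v_m,y$ would be equal or adjacent in $D-S$. As all bags have size
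$k$, the minimal $(x,y)$-separators are exactly the sets $\chi(t_i)$. Finally,
let $t$ be any internal node. Use (R1) to choose a vertex of
$\chi(t')\setminus\chi(t)$ for each neighbor $t'$ of $t$. Any two of the chosen
vertices can serve as $x,y$ above, with $m=1$ and $t_1=t$. So $\chi(t)$ is a
minimal separator, and its connectivity-degree is at least the degree of $t$.

These two descriptions, with (R2) and~\eqref{eq:ends}, give (i)--(v). Now let
$S=\chi(t)$ be a minimal separator. They also show that $\cK(S)$ consists of the
cliques $Q_{ta}$ with $a$ a leaf adjacent to $t$, and that $t$ has degree two if
$S$ has connectivity-degree two. Hence (R3) gives (vi). In (vii), the neighbors
of $t$ are a leaf $a$ and one more node $p$. Applying (R4) at $p$ with
$U=\{t,a\}$, we get
\[
|Q_{ta}\cup Q_{tp}|=|\chi(p)|+|\chi(U)\setminus\chi(p)|>2k.
\]
In (viii), the two cliques are $Q_{ta}$ and $Q_{tb}$ for distinct leaves $a,b$.
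Applying (R4) at $t$ with $U=\{a,b\}$, we get
$\val(Q_{ta})+\val(Q_{tb})\ge|\chi(U)\setminus\chi(t)|>k$.
\end{proof}

\section{The min-max equivalence theorem}

\begin{theorem}[Lardas, Protopapas, Thilikos, and Zoros~\cite{LPTZ}]\label{thm:main}
For every graph $G$ and every integer $k\ge0$, these conditions are equivalent:
\begin{enumerate}[nosep]
\item $G$ is a minor of $T\cdot K_k$ for some tree $T$;
\item some lenient tree decomposition of $G$ has width at most $k$;
\item every strict bramble of $G$ has order at most $k$;
\item $G$ is a partial $k$-domino-tree.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\Leftrightarrow2$). This is the direct translation also found in~\cite{LPTZ}.
Given a model $\mu$ of $G$ in $T\cdot K_k$, let $\chi(t)$ consist of the vertices
$v$ such that $\mu(v)$ contains a pair $(t,i)$. The sets $\mu(v)$ are disjoint,
so $|\chi(t)|\le k$. They are connected, and adjacent pairs have close first
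coordinates, so (C1)--(C3) hold. Conversely, given a decomposition $(T,\chi)$ of
width at most $k$, choose injections $i_t\colon\chi(t)\to\{1,\dots,k\}$. The sets
$\mu(v)=\{(t,i_t(v))\mid t\in\Tr(v)\}$ are disjoint, they are connected by (C1)
and (C3), and they form a model by (C2).

\smallskip\noindent
($2\Leftrightarrow4$). This is Lemmas~\ref{lem:fromdomino}
and~\ref{lem:todomino}, as a decomposition of a graph is also one of each
spanning subgraph.

\smallskip\noindent
($2\Rightarrow3$). We use the standard Helly argument (see~\cite{HW,Kaul}). The
subtrees that Lemma~\ref{lem:trace} assigns to the members of a strict bramble
pairwise intersect. So they have a common node, whose bag is a cover of size at
most $k$.

\smallskip\noindent
($3\Rightarrow2$). Call a bag \emph{large} if it has more than $k$ vertices, and
suppose that every decomposition of $G$ has a large bag. Let $\cB$ be an
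inclusion-maximal collection of connected sets such that
\begin{equation}\label{eq:star}
\text{every decomposition of $G$ has a large bag that covers $\cB$.}\tag{$\star$}
\end{equation}
There is one, since the empty collection satisfies~\eqref{eq:star}. We show that
$\cB$ is a strict bramble of order greater than $k$.

For $B\in\cB$, two adjacent nodes with bags $B$ and $V(G)\setminus B$ form a
decomposition of $G$. The second bag misses $B$, so the first one covers $\cB$.
Thus $\cB$ is a strict bramble.

Let $S$ be a minimum cover of $\cB$, and suppose that $|S|\le k$. Consider a
component $C$ of $G-S$. As $S$ misses $C$, we have $C\notin\cB$. By maximality,
$G$ has a decomposition $(T,\chi)$ in which no large bag covers $\cB\cup\{C\}$.
By~\eqref{eq:star}, some large bag $\chi(r)$ covers $\cB$, and it must miss $C$.
Lemma~\ref{lem:exchange} now gives a decomposition $(T,\chi')$ of $G[C\cup S]$
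with $\chi'(r)=S$. No large bag $\chi'(t)$ covers $\cB$. Otherwise $\chi(t)$
would be large by (c), would cover $\cB$ by (b), and would meet $C$ by (a), since
$|\chi'(t)|>|S|$. This is contrary to the choice of $(T,\chi)$.

Take these decompositions, one for each $C$, on disjoint trees, and join their
nodes $r$ to a new node with bag $S$. The graphs $G[C\cup S]$ overlap only in
$S$, and together with $G[S]$ they contain all vertices and edges of $G$. So we
obtain a decomposition of $G$ in which no large bag covers $\cB$,
contradicting~\eqref{eq:star}.
\end{proof}

\section{Concluding remarks}

The proof of ($3\Rightarrow2$) also gives the hard direction of the theorem of
Seymour and Thomas~\cite{ST}. The restriction and the gluing both turn ordinary
tree decompositions into ordinary ones, so we may state~\eqref{eq:star} for
these. The only change is that the two bags become $N[B]$ and $V(G)\setminus B$,
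where $N[B]$ consists of $B$ and its neighbors. Then $N[B]$ covers $\cB$ for each
$B\in\cB$, which says that the members of $\cB$ pairwise touch.

The maximal collection $\cB$ is not found efficiently. In particular, our proof
does not address the problem, raised in~\cite{LPTZ}, of designing an explicit
fixed-parameter algorithm for the strict bramble number.

\end{document}
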